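\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foP}{\mathfrak{P}}
\newcommand{\foB}{\mathfrak{B}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\foo}{\mathfrak{o}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\GL}{GL}

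\begin{document}

\title[Miyaoka's problem for equivariant bundles]
{Miyaoka's problem has a positive answer for almost all equivariant bundles of regular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyaoka asked whether a semistable vector bundle on a curve over a number field has strongly semistable reduction at infinitely many primes. We consider moduli spaces of equivariant projective bundles whose isotropy is regular over at least two branch points. Such spaces exist in every rank and over every quotient curve. We show that outside a thin set the answer is positive, and that the density of good primes has an explicit lower bound which tends to $1$ with the number of regular branch points.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a smooth projective curve. A vector bundle on $Y$ is semistable if none of its subbundles has larger slope. In positive characteristic this property can be lost under the Frobenius morphism $F$, and one calls $E$ strongly semistable if $F^{e*}E$ is semistable for all $e\geq 0$. These are infinitely many open conditions, and it is hard to satisfy all of them over a finite field. Brenner \cite{brennerrestriction} showed that restricting a strongly semistable bundle from the plane to a smooth curve of high degree does not suffice. A computation of Monsky \cite{monsky} gives a family in characteristic two whose generic member is strongly semistable although no closed member is.

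The corresponding arithmetic question is due to Miyaoka \cite[Problem 5.4]{miyaoka}. It lies behind the problem on Fermat curves stated in \cite{brennerrestriction}. Suppose that $Y$ and a semistable bundle $E$ are defined over a number field. Is the reduction of $E$ strongly semistable at infinitely many primes?

Here is what is known. In dimension at least two, Shepherd-Barron \cite{shepherdbarron} and Langer \cite{langerreduction} obtain strong semistability at almost all primes for large classes of stable bundles which are not projectively flat. On a curve every stable bundle is projectively flat, and there can be infinitely many bad primes \cite{brennermiyaoka}. The answer is positive in genus at most one, and for bundles which split after a finite covering. It is also positive for some special bundles whose Frobenius pull-backs can be computed, such as the bundles $\Syz(X^a,Y^a,Z^a)$ on Fermat curves \cite{brinkmannkaid}. We refer to \cite{langersurvey} for a survey.

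In this paper we answer the question for almost all points of moduli spaces of arbitrarily large dimension. Let a finite group $G$ act on $Y$ and consider $G$-equivariant bundles of rank $r$, or equivalently parabolic bundles on $Y/G$. Call a branch point \emph{regular} if a generator of the stabilizer acts on the fiber with eigenvalues which form a coset of the $r$-th roots of unity. Suppose that $n\geq2$ branch points are regular; the isotropy at the other points is arbitrary. We show that every rational point of the moduli space of the associated projective bundles, outside a thin set, has strongly semistable reduction at a set of primes of density at least
$$\prod_{\ell\mid r,\ \ell \text{ prime}}\bigl(1-\ell^{\,1-n}\bigr)$$
(Theorem \ref{main}). The bundles obtained in this way are dense in the complex moduli space for the classical topology (Corollary \ref{dense}). For instance, on a hyperelliptic curve of genus $\gamma\geq2$ the invariant stable bundles of rank two and trivial determinant form a family of dimension $2\gamma-1$, and the bound is $1-2^{-2\gamma-1}$.

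We do not settle Miyaoka's problem in general. The method says nothing about the thin exceptional set, or about a general bundle on a curve without automorphisms.

No Frobenius pull-back is computed. We use instead that the Galois group acts on an equivariant bundle lying over a rational point by twisting it with equivariant line bundles. A twist which permutes the isotropy eigenvalues cyclically cannot preserve a non-trivial Harder--Narasimhan filtration, and this obstruction survives every Frobenius pull-back. The use of uniqueness of this filtration is classical. It gives the semistability of irreducible homogeneous bundles (compare \cite{ramanan}). Our criterion is also a form of the observation that modules of rank one over a division algebra are automatically stable, see \cite{hoffmannstuhler}.

Section \ref{criterion} contains the criterion and Section \ref{theorem} the main theorem, together with its analog over finite fields. In Section \ref{cyclic} we show for cyclic coverings that the moduli spaces are non-empty, and we construct Zariski dense sets of good bundles over a fixed number field. Section \ref{remarks} deals with restrictions from the plane, with surfaces and with tight closure. Section \ref{padic} concerns the category of Deninger and Werner.

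\section{The criterion}
\label{criterion}

Let $k$ be a perfect field and $Y$ a smooth projective geometrically connected curve over $k$. Let $G$ be a finite group of $k$-automorphisms of $Y$ whose order is invertible in $k$. By a \emph{$G$-bundle} we mean a $G$-linearized vector bundle on $Y_{\kb}$. For $\sigma\in\Gal(\kb/k)$ we write $E^\sigma$ for the conjugate $G$-bundle.

Let $y\in Y(k)$. The stabilizer $G_y$ acts faithfully on the cotangent line at $y$. So $G_y$ is cyclic and all its characters take values in $k$. For a $G$-line bundle $L$ let $\chi_y(L)$ be the character of $G_y$ on the fiber at $y$. Then
\begin{equation}\label{invariance}
\chi_y(L^\sigma)=\sigma\circ\chi_y(L)=\chi_y(L).
\end{equation}
We denote by $o(L)$ the least common multiple of the orders of the characters $\chi_y(L)$, $y\in Y(k)$.

\begin{proposition}
\label{twist}
Suppose that $k$ has characteristic $p>0$. Let $E$ be a $G$-bundle of rank $r$, and suppose that there is an isomorphism of $G$-bundles
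$$E^\sigma\cong E\otimes L$$
for some $\sigma\in\Gal(\kb/k)$ and some $G$-line bundle $L$. Then for every $e\geq0$ the ranks of the terms of the Harder--Narasimhan filtration of $F^{e*}E$ are divisible by $o(L)$. In particular, $E$ is strongly semistable if $o(L)=r$.
\end{proposition}

\begin{proof}
Let $S\subseteq E$ be a term of the Harder--Narasimhan filtration, of rank $s$. By uniqueness it is a $G$-subbundle. The filtration is compatible with conjugation and with twisting, so the given isomorphism identifies $S^\sigma$ with $S\otimes L$. Hence
$$(\det S)^\sigma\cong\det S\otimes L^{s}$$
as $G$-line bundles. By \eqref{invariance} we get $\chi_y(L)^s=1$ for all $y\in Y(k)$, so $o(L)$ divides $s$.

The absolute Frobenius of $Y_{\kb}$ commutes with $G$ and with $\sigma$. Therefore
$$(F^{e*}E)^\sigma\cong F^{e*}E\otimes L^{p^e}.$$
Since $p$ does not divide $|G|$ we have $o(L^{p^e})=o(L)$, and the first paragraph applies to $F^{e*}E$.
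\end{proof}

\begin{corollary}
\label{kummer}
Let $k$ be finite, and let $G$ be generated by an automorphism $g$ of order $r$ with a $k$-rational fixed point. Let $E$ be a bundle of rank $r$ on $Y$ and let $\varphi:g^*E\to E$ be an isomorphism, both defined over $k$. Suppose that the $r$-fold composite of $\varphi$ is a scalar $\lambda$ such that $T^r-\lambda$ is irreducible over $k$. Then $E$ is strongly semistable.
\end{corollary}

\begin{proof}
The field $k$ contains the $r$-th roots of unity. Let $\theta^r=\lambda$ and choose $\sigma$ such that $\sigma(\theta)/\theta$ is a primitive $r$-th root of unity. The isomorphism $\theta^{-1}\varphi$ is a linearization of $E_{\kb}$. Its conjugate under $\sigma$ is its twist by a faithful character $\chi$ of $G$, and $o(\O\otimes\chi)=r$.
\end{proof}

\section{The theorem}
\label{theorem}

Now let $Y$ and $G$ be given over a number field $K$, with quotient map $\pi:Y\to C$. We fix a rank $r\geq2$ and a $G$-line bundle $\Lambda$. We also fix a local type, that is, the isomorphism classes of the representations of the stabilizers on the fibers. Let $M$ be the moduli space of stable $G$-bundles of rank $r$ with this local type and with determinant $\Lambda$. Here stability is tested on $G$-subbundles. The underlying vector bundles are semistable.

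The $G$-bundles correspond to parabolic bundles on $C$ \cite{seshadri}. We use the following standard facts \cite{mehtaseshadri,maruyamayokogawa}. If $M$ is not empty, which we assume, then it is a smooth geometrically irreducible quasi-projective variety. It is defined over every field of definition of the data, and the Galois action on its geometric points is $E\mapsto E^\sigma$.

Let $x_1,\dots,x_n\in C$ be the regular branch points of the local type and suppose that $n\geq2$. At a point $y$ over $x_i$ the order of $G_y$ is divisible by $r$, and the prescribed representation is unchanged by twisting with a character of order dividing $r$. Let $B$ be the group of isomorphism classes of $G$-line bundles $L$ such that $L^r$ is trivial and the stabilizers act trivially on the fibers of $L$ outside $\pi^{-1}\{x_1,\dots,x_n\}$. This group acts on $M$ by tensor product. We enlarge $K$ so that $\Lambda$ and all ramification points are defined over $K$.

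\begin{lemma}
\label{group}
The group $B$ is finite, and the proportion of its elements with $o(L)=r$ is $\prod_{\ell\mid r}(1-\ell^{1-n})$.
\end{lemma}

\begin{proof}
Write $\pi^*x_i=e_iD_i$ with $D_i$ reduced. The character of $\O(D_i)$ at a point of $D_i$ has order $e_i$. A $G$-line bundle on which all stabilizers act trivially descends uniquely to $C$. Hence the elements of $B$ are, in a unique way, the bundles
$$L=\O\Bigl(\sum_i c_i\frac{e_i}{r}D_i\Bigr)\otimes\pi^*L_0,\qquad
0\leq c_i<r,\qquad L_0^r\cong\O\Bigl(-\sum_i c_ix_i\Bigr).$$
Such an $L_0$ exists if and only if $r$ divides $\sum c_i$. So there is an exact sequence
$$0\lra\Pic(C_{\Kb})[r]\lra B\lra\Bigl\{c\in(\ZZ/r)^n:\sum c_i=0\Bigr\}\lra0,$$
and $o(L)$ is the order of $c$. An element of $(\ZZ/r)^{n-1}$ has order $r$ if and only if it is non-zero modulo every prime $\ell\mid r$.
\end{proof}

After a further finite extension we assume that all elements of $B$ are defined over $K$. For a subgroup $A\subseteq B$ let $\rho(A)$ be the proportion of its elements with $o(L)=r$. The quotient $M/B$ parametrizes the projective bundles $\PP(E)$ with their $G$-action, together with a marking of the isotropy eigenspaces at the non-regular branch points.

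A bundle $E$ on $Y_{\Kb}$ is defined over a finite extension $K'$ and extends to a smooth model of $Y$ over a ring $\O_{K'}[1/N]$. We call a prime $\fop$ of $K$ \emph{good} for $E$ if the fibers at all primes above $\fop$ are strongly semistable. Up to finitely many primes this does not depend on the choices.

A set of rational points of a geometrically irreducible variety $P$ is \emph{thin} \cite[\S3.1]{serre} if it is contained in a finite union of proper closed subsets and of images of sets $P'(K)$, where $P'$ is geometrically irreducible and $P'\to P$ is dominant and generically finite of degree at least two.

\begin{theorem}
\label{main}
Let $A\subseteq B$ be a subgroup. There is a thin subset of $(M/A)(K)$ with the following property. If $E\in M(\Kb)$ lies over a $K$-rational point outside this subset, then the good primes for $E$ contain a set of density at least $\rho(A)$. For $A=B$ this bound is $\prod_{\ell\mid r}(1-\ell^{1-n})$.
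\end{theorem}

\begin{proof}
Let $\overline A$ be the image of $A$ in the automorphism group of $M$. Over a dense open subset $U\subseteq M/A$ the quotient map is an $\overline A$-torsor. Let $x\in U(K)$ and let $E$ lie over $x$. The Galois action commutes with $\overline A$, so the formula
$$E^\sigma=\psi_x(\sigma)\cdot E\quad\text{in } M(\Kb)$$
defines a continuous homomorphism $\psi_x:\Gal(\Kb/K)\to\overline A$. If its image is a proper subgroup $H$, then $x$ lifts to a rational point of $M/H$. The variety $M/H$ is geometrically irreducible and has degree $[\overline A:H]\geq2$ over $M/A$. Hence $\psi_x$ is defined and surjective for all $x$ outside a thin set.

Suppose that $\psi_x$ is surjective. Let $\Sigma\subseteq\overline A$ be the image of the set of $L\in A$ with $o(L)=r$. Then $|\Sigma|/|\overline A|\geq\rho(A)$. By the theorem of Chebotarev, the primes $\fop$ with $\psi_x(\operatorname{Frob}_\fop)\in\Sigma$ have density $|\Sigma|/|\overline A|$. We show that almost all of them are good.

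Choose a finite Galois extension $K'/K$ over which the $G$-bundle $E$ is defined. There are finitely many pairs $(\sigma,L)\in\Gal(K'/K)\times A$ with $E^\sigma\cong E\otimes L$. For each of them an isomorphism exists over $K'$, since the space of equivariant homomorphisms commutes with field extension. Choose $N$, divisible by $|G|$, such that the curve, the action, the ramification points and the elements of $A$ have good reduction over $\O_K[1/N]$, and such that $E$ and these isomorphisms extend over $\O_{K'}[1/N]$.

Let $\fop\nmid N$ be one of our primes, unramified in $K'$. Let $\foP$ lie above it, with Frobenius element $\sigma$. Since $\overline A$ is abelian, $\psi_x(\sigma)$ depends only on $\fop$. So there is $L\in A$ with $o(L)=r$ and $E^\sigma\cong E\otimes L$. Reducing modulo $\foP$ we find that the conjugate of $E_\foP$ under the Frobenius automorphism over $\kappa(\fop)$ is $E_\foP\otimes L_\fop$. The characters $\chi_y(L)$ keep their orders modulo $\fop$, so $o(L_\fop)=r$. By Proposition \ref{twist} the bundle $E_\foP$ is strongly semistable.
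\end{proof}

\begin{corollary}
\label{dense}
Fix an embedding $\Kb\subset\CC$. Consider the bundles $E\in M(\Kb)$ whose good primes, in a suitable number field, contain a set of density at least $\rho(B)$. These bundles are dense in $M(\CC)$ for the classical topology.
\end{corollary}

\begin{proof}
We may assume that $K$ is dense in $\CC$. Take $A=B$ and shrink $U$ so that it is finite \'etale over an open subset $W$ of an affine space. Let $M'\subseteq M$ be the preimage of $U$. By Hilbert's irreducibility theorem with weak approximation \cite[\S\S3.3--3.5]{serre}, the points $t\in W(K)$ over which the fiber of $M'\to W$ is the spectrum of a field are dense in $W(\CC)$. The points of $M'$ above them are dense in $M(\CC)$.

Let $x\in U(\Kb)$ lie over such a point $t$. Then $\Gal(\Kb/K(x))$ acts transitively on the fiber of $M'$ over $x$. So $\psi_x$ is surjective over $K(x)$, and the proof of the theorem applies over this field.
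\end{proof}

The same argument counts strongly semistable bundles over finite fields.

\begin{proposition}
\label{count}
Let the data above be given over a finite field $k$ in which $|G|$ is invertible, with $M$ non-empty. As $\FF_q$ runs through the finite extensions of $k$, the proportion of strongly semistable points in $(M/A)(\FF_q)$ is at least $\rho(A)-O(q^{-1/2})$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the Frobenius automorphism over $\FF_q$ and let $D=\dim M$. We count the pairs $(E,L)\in M(\kb)\times A$ with $E^\sigma\cong E\otimes L$. Over each point of $(M/A)(\FF_q)$ there are exactly $|A|$ pairs, by the orbit formula. For fixed $L$ the bundles $E$ are the rational points of a twisted form of $M$. By the Lang--Weil estimate their number is $q^D+O(q^{D-1/2})$, with a constant depending only on $M_{\kb}$. So the pairs with $o(L)=r$ have proportion $\rho(A)+O(q^{-1/2})$, and Proposition \ref{twist} applies to them.
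\end{proof}

\section{Cyclic coverings}
\label{cyclic}

Suppose now that $G=\langle g\rangle$ has order $r$, that $\pi$ is totally ramified at $n\geq2$ points and unramified elsewhere, and that $Y$ has genus $\gamma\geq2$. Every curve $C$ has such coverings after a finite extension of the ground field. Let $V$ be the regular representation of $G$. We take $V$ as the local type at every fixed point, and $\Lambda=\O\otimes\det V$.

Let $M^\circ\subseteq M$ be the open subset where the underlying bundle is stable. The character group $\widehat G$ is a subgroup of $B$, and two linearizations of a stable bundle differ by a character. So
$$Q=M^\circ/\widehat G$$
parametrizes the stable vector bundles on $Y$ with trivial determinant which admit a linearization of this type. For the description of such fixed loci by parabolic bundles see \cite{andersengrove}. Theorem \ref{main} gives, outside a thin subset of $Q(K)$, the density
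$$\rho(\widehat G)=\prod_{\ell\mid r}(1-1/\ell).$$

\begin{proposition}
\label{nonempty}
The variety $Q$ is non-empty. Its dimension is $r(\gamma-1)+1-\gamma_C$, where $\gamma_C$ is the genus of $C$.
\end{proposition}

\begin{proof}
We work over $\Kb$ and deform $\O\otimes V$. Choose a basis $v_i$, $i\in\ZZ/r$, of $V$ with $gv_i=\zeta^iv_i$, where $\zeta$ is a primitive $r$-th root of unity. Let $S$ be the shift $v_i\mapsto v_{i+1}$. Let $\eta_1,\dots,\eta_\gamma$ be a basis of eigenvectors of $H^1(Y,\O)$, and choose $m_a\in\ZZ/r$ such that $\eta_a\otimes S^{m_a}$ is invariant. Since $\gamma\geq2$, the action of $G$ on $H^1(Y,\O)$ is faithful. So the $m_a$ generate $\ZZ/r$, and we may assume $m_2\neq0$.

For a general diagonal matrix $D=\operatorname{diag}(d_i)$ put
$$\xi=\eta_1\otimes DS^{m_1}+\sum_{a\geq2}\eta_a\otimes S^{m_a}\in\bigl(H^1(Y,\O)\otimes\End V\bigr)^G.$$
The group commutator of $DS^{m_1}$ and $S^{m_2}$ is diagonal, with the pairwise distinct entries $d_i/d_{i-m_2}$. A subspace of $V$ which is invariant under all matrices occurring in $\xi$ is therefore spanned by some of the $v_i$. Its index set is stable under all shifts by $m_a$, so the subspace is $0$ or $V$.

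Equivariant deformations on a curve are unobstructed. So there is a $G$-bundle $\mathcal E$ on $Y$ over $\Kb[[t]]$ which deforms $\O\otimes V$ with first order class $\xi$. Its geometric generic fiber is semistable of degree zero. Suppose that this fiber has a non-zero proper subbundle of degree zero. After a substitution $t=u^m$ the subbundle extends to a subsheaf $\mathcal S\subset\mathcal E$ with flat quotient over $\Kb[[u]]$. The special fiber of $\mathcal S$ is a subsheaf of degree zero of $\O\otimes V$, hence of the form $\O\otimes W$. In particular $\mathcal S$ is a subbundle.

Modulo $u^m$ the deformation $\mathcal E$ is trivial. Since $H^0(Y,\O)=\Kb$, the subbundle $\mathcal S$ is constant along $Y$ modulo $u^m$. After a constant change of basis which is the identity modulo $u$, we have $\mathcal S=\O\otimes W$ modulo $u^m$. The obstruction to extending this subbundle modulo $u^{m+1}$ is the image of $\xi$ in $H^1(Y,\O)\otimes\Hom(W,V/W)$. It vanishes, so $W$ is invariant under the matrices occurring in $\xi$. This is a contradiction, and the geometric generic fiber is stable.

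Its determinant differs from $\Lambda$ by the pull-back of a line bundle of degree zero on $C$. We remove this by twisting with an $r$-th root, and conclude that $M^\circ\neq\emptyset$. The dimension of the moduli space of parabolic bundles with full flags and fixed determinant is $(r^2-1)(\gamma_C-1)+nr(r-1)/2$. The Hurwitz formula turns this into the stated number.
\end{proof}

The good points are abundant already over a fixed number field, and we can prescribe their primes.

\begin{proposition}
\label{rational}
After a finite extension of $K$ the following holds for every $\lambda\in K$ such that $T^r-\lambda$ is irreducible. There is a Zariski dense subset of $Q$ consisting of bundles which are defined over $K$ and have strongly semistable reduction at almost all primes that are inert in $K(\lambda^{1/r})$.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_m\in Y(\Kb)$ lie in distinct free orbits, with $r\mid m$. For hyperplanes $H_1,\dots,H_m\subset V$ let $E_H\subset\O\otimes V$ be the sheaf of sections whose value at $g^iz_j$ lies in $g^iH_j$ for all $i,j$. Choose a line bundle $L_0$ on $C$ with $L_0^r\cong\O(\sum_j\pi(z_j))$. The $G$-bundles $E_H\otimes\pi^*L_0$ have the prescribed local type and determinant.

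We claim that for suitable $z_j$ the Kodaira--Spencer map of this family onto $H^1(\End_0E_H)^G$ is surjective at some $H$. Here $\End_0$ denotes the trace-free part. Let $\vartheta\in H^0(\End_0E_H\otimes\omega_Y)^G$ annihilate its image. Near $z_j$ choose a parameter $t$ and a basis $w_1,\dots,w_r$ of $V$ with $H_j=\langle w_2,\dots,w_r\rangle$. Then $E_H$ has the basis $f_1=tw_1$, $f_2=w_2,\dots,f_r=w_r$. Moving $H_j$ produces the principal parts $f_i\mapsto a_it^{-1}f_1$, $i\geq2$, with arbitrary constants $a_i$. The vanishing of the residue pairing with all of these says that $\vartheta(f_1)\in(\O f_1+tE_H)\otimes\omega_Y$. Hence $\vartheta$ extends to a global section of $\End_0V\otimes\omega_Y$, and its value at $z_j$ preserves $H_j$.

The space $H^0(\End_0V\otimes\omega_Y)$ is finite dimensional and independent of our choices. A non-zero element of it does not preserve a general hyperplane at a general point. So we can choose the pairs $(z_j,H_j)$ successively such that only $\vartheta=0$ remains. This proves the claim.

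The stack of $G$-bundles with our local type and determinant is smooth and irreducible, being a flag bundle over a stack of bundles with fixed determinant on $C$. By the claim and Proposition \ref{nonempty}, our family defines a dominant rational map from $(\PP^{r-1})^m$ to $Q$.

Enlarge $K$ so that the $z_j$ and $L_0$ are defined over $K$. Given $\lambda$, let $\Phi\in\GL_r(K)$ be the companion matrix of $T^r-\lambda$. We realize $V$ as $\Kb^{\,r}$ with $g$ acting by $\lambda^{-1/r}\Phi$. The tuples of $K$-rational hyperplanes are Zariski dense. For these, the hyperplanes $g^iH_j=\Phi^iH_j$ are also $K$-rational. So $E=E_H\otimes\pi^*L_0$ is defined over $K$, and $\Phi$ induces a lift of $g$ to $E$ over $K$ whose $r$-th power is $\lambda$. Corollary \ref{kummer} applies at almost all inert primes.
\end{proof}

\section{Some remarks}
\label{remarks}

\begin{remark}
Let $Y$ be hyperelliptic of genus $\gamma\geq2$ with involution $g$. Let $E$ be stable of rank two with trivial determinant and $g^*E\cong E$. A linearization acts on $\det E$ by a sign. If this sign were $+1$, then $\PP(E)$ would descend to $\PP^1$ and $E$ would not be stable. So all $2\gamma+2$ branch points are regular, and $Q$ is the whole invariant locus. This is the example of the introduction.

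Section \ref{cyclic} also applies to the Fermat curve of degree $d\geq4$, for every divisor $r\geq2$ of $d$, with $g:Z\mapsto\zeta Z$ and $n=d$. For $r=2$ we get a moduli space of dimension $d(3d-8)/4$, and $\rho(B)=1-2^{1-d}$.
\end{remark}

\begin{remark}
\label{plane}
The criterion gives a restriction theorem without any degree bound, in contrast to \cite{brennerrestriction}. The price is that only symmetric curves over a fixed finite field are allowed. Let $\lambda$ be an integer which is not a square, and define $E$ on $\PP^2$ over $\ZZ[1/2\lambda]$ by
$$0\lra\O(-1)^2\xrightarrow{\ \left(\begin{smallmatrix}x+z&0\\0&x-z\\y&-\lambda z\\z&y\end{smallmatrix}\right)\ }\O^4\lra E\lra0.$$
The matrix has rank two everywhere. Since $c_1(E(-1))=0$ and $H^0(E(-1))=0$, the bundle $E$ is stable in every fiber.

Let $g$ be the involution $z\mapsto-z$, let $J=\operatorname{diag}(1,-1)$ and let $\Phi=\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$. The two blocks of the matrix are $x+zJ$ and $y+z\Phi J$, and $J\Phi=-\Phi J$. So $\Phi$ induces an isomorphism $g^*E\to E$ with square $\lambda$. A smooth invariant curve of odd degree $d\geq3$ has an equation which is even in $z$, so it contains the fixed point $(0:0:1)$.

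Now let $p$ be an odd prime modulo which $\lambda$ is not a square. By Corollary \ref{kummer}, the restriction of $E$ to every smooth invariant curve over $\FF_p$ of odd degree $d\geq3$ is strongly semistable. With $x=X+Y$, $y=Z$ and $z=X-Y$ this includes all smooth Fermat curves of these degrees.
\end{remark}

\begin{remark}
On surfaces the theorem covers whole components of moduli spaces of ordinary bundles. In the situation of Section \ref{cyclic}, let $G$ act freely on a second curve $Y'$ and put $X=(Y\times Y')/G$. For $E\in M^\circ$ the pull-back of $E$ to $Y\times Y'$ descends to a stable unitary flat bundle $E_X$ on $X$. The K\"unneth formula and $H^0(\End_0E)=0$ give
$$H^1(X,\End_0E_X)=H^1(Y,\End_0E)^G.$$
Hence $M^\circ$ is open in the moduli space of stable bundles with fixed determinant on $X$. At almost all good primes for $E$ the reduction of $E_X$ is numerically flat, and so strongly semistable. Flat bundles are the case which is excluded in \cite{shepherdbarron} and \cite{langerreduction}.
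\end{remark}

\begin{remark}
Let $R$ be a normal standard graded coordinate ring of $Y$ and let $E\in Q(\Kb)$. For a large multiple $a$ of $r$, some twist of $E^\vee$ has determinant $\O(a)$ and is generated by $r+1$ sections. So up to a twist $E$ is the syzygy bundle of an $R_+$-primary ideal $I$ with $r+1$ generators of degree $a$, defined over a number field. At almost all primes above good primes for $E$, the tight closure and the Hilbert--Kunz multiplicity of the reduction are
$$I^*=I+R_{\geq(r+1)a/r},\qquad e_{HK}(I)=\frac{(r+1)a^2}{2r}\deg Y,$$
by \cite[Theorem 8.4]{brennerslope} and \cite{brennerhk,trivedi}. For the bundles of Theorem \ref{main} and Proposition \ref{rational} these formulas therefore hold at a set of primes of positive density.
\end{remark}

\begin{problem}
Let $E$ be a $G$-bundle which is defined over $K$ together with its linearization, and whose stabilizer in $B$ is trivial. Then the homomorphism $\psi_x$ is trivial and our method yields no prime. Does $E$ have infinitely many good primes? For the bundles of Theorem \ref{main}, does the set of good primes have a density, and is it larger than the density of the set found in the proof?
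\end{problem}

\section{How big is $\foB_{\foX_\foo}$ for a smooth model?}
\label{padic}

Let $\foX$ be a smooth projective model of a $p$-adic curve and let $\foo$ be the valuation ring of $\CC_p$. Deninger and Werner attach representations of the fundamental group to the bundles in a category $\foB_{\foX_\foo}$. A bundle on $\foX_\foo$ belongs to this category if and only if its special fiber is strongly semistable of degree zero \cite[Theorem 17]{deningerwerner}. In \cite{brennerrestriction} it is shown that stability of the generic and of the special fiber does not suffice.

Our results give a statement in the other direction, for a fixed bundle and varying $p$. Let $E\in M^\circ(\Kb)$ lie over a point of $(M/B)(K)$ outside the thin set of Theorem \ref{main}. Then there is a set of primes $\fop$ of density at least $\prod_{\ell\mid r}(1-\ell^{1-n})$ with the following property. For every embedding $\Kb\to\CC_p$ inducing $\fop$, the bundle $E$ extends to an object of $\foB_{\foX_\foo}$, where $\foX$ is the smooth model of $Y$. At these primes $E$ defines a $p$-adic representation, and neither a covering nor a change of the model is needed.

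\end{document}
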